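# Continuum many covers of the minimal varieties of De Morgan monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraschini, Raftery and Wannenburg proved that there are exactly four minimal varieties of De Morgan monoids, and later that two of them have infinitely many covers. We show that these two have $2^{\aleph_0}$ covers each, already among semilinear and complemented varieties respectively. It follows that a locally finite variety has at most four covers if it consists of Sugihara monoids, and exactly $2^{\aleph_0}$ covers otherwise. We also prove that it is undecidable whether a finite set of equations defines a minimal variety. The results transfer to relevant algebras and solve a problem of Koussas and Kowalski on relation algebras.

## 1. Introduction

A *De Morgan monoid* $\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ is a distributive lattice and commutative monoid satisfying
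$$\neg\neg x=x,\qquad x\le x^2,\qquad xy\le z\iff \neg z\cdot y\le\neg x .$$
Write $f=\neg e$, $x\to y=\neg(x\cdot\neg y)$ and $x\leftrightarrow y=(x\to y)\wedge(y\to x)$. These algebras form a variety $\mathsf{DMM}$, whose subvarieties correspond to the axiomatic extensions of the relevance logic $\mathbf R^{\mathbf t}$.

The idempotent members are the *Sugihara monoids*. A De Morgan monoid is *semilinear* if it is a subdirect product of chains, and *complemented* if it satisfies $x\wedge\neg x\le y$.

### Previous results

Moraschini, Raftery and Wannenburg [1, Thm. 6.1] proved that the trivial variety has exactly four covers in the subvariety lattice of $\mathsf{DMM}$:
$$\mathbb V(\mathbf 2),\quad \mathbb V(\mathbf S_3),\quad \mathbb V(\mathbf C_4),\quad \mathbb V(\mathbf D_4).$$
Here $\mathbf 2$ and $\mathbf S_3$ are Sugihara monoids. Both $\mathbf C_4$ and $\mathbf D_4$ have universe $\{\neg(f^2),e,f,f^2\}$. The former is a chain and the latter is complemented.

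The strongest related results that I know are the following.

* In [2], the same authors determined the finitely many covers of $\mathbb V(\mathbf 2)$ and $\mathbb V(\mathbf S_3)$, and the ten covers of $\mathbb V(\mathbf C_4)$ whose nontrivial members all map onto $\mathbf C_4$. For each of $\mathbb V(\mathbf C_4)$ and $\mathbb V(\mathbf D_4)$ they found infinitely many finitely generated covers, and some that are not finitely generated.
* A variety is *pretabular* if it is not finitely generated but all its proper subvarieties are. Świrydowicz [3] constructed uncountably many pretabular varieties of relevant algebras, each of finite height. In the semilinear case, Fallahi and Raftery [4] obtained infinitely many, with or without $e$. In the complemented case, which corresponds to the logic $\mathbf{KR}$, individual examples appear in [5, 6].
* $\mathbf D_4$ is also the relation algebra known as $\mathbf A_3$. Covers of its variety were studied by Jipsen and Lukács [7]. Koussas and Kowalski [8] found $2^{\aleph_0}$ covers among *semiassociative* relation algebras. Their algebras are not relation algebras, and they asked for the number of covers among relation algebras [8, Problem 4].

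### New results

Let $\Delta=\{(i,j):1\le i<j<\omega\}$.

**Theorem A.** *Let $\mathbf X\in\{\mathbf C_4,\mathbf D_4\}$. For each $E\subseteq\Delta$ there is an infinite, simple, one-generated De Morgan monoid $\mathbf A(E)$ such that:*

1. *$\mathbf A(E)$ is totally ordered if $\mathbf X=\mathbf C_4$, and complemented if $\mathbf X=\mathbf D_4$;*
2. *the only nontrivial proper subvariety of $\mathbb V(\mathbf A(E))$ is $\mathbb V(\mathbf X)$;*
3. *different sets $E$ give different varieties.*

*Hence $\mathbb V(\mathbf C_4)$ and $\mathbb V(\mathbf D_4)$ each have exactly $2^{\aleph_0}$ covers.*

The next theorem extends the count of covers from the trivial variety to all locally finite varieties. The *axiomatization problem* for $\mathsf K$ asks whether a given finite set of equations defines $\mathsf K$ relative to $\mathsf{DMM}$.

**Theorem B.** *Let $\mathsf K$ be a locally finite variety of De Morgan monoids.*

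1. *If $\mathsf K$ consists of Sugihara monoids, then it has at most four covers and its axiomatization problem is decidable.*
2. *Otherwise $\mathsf K$ has exactly $2^{\aleph_0}$ covers and, if it is finitely based, its axiomatization problem is undecidable.*

Part 1 follows easily from [1]; the new content is part 2. The four-atom theorem also gives an algorithm for deciding whether a finite set of equations defines a nontrivial variety. Decidability fails one level higher.

**Theorem C.** *It is undecidable whether the subvariety of $\mathsf{DMM}$ defined by a finite set of equations is minimal. The same holds for being finitely generated, being locally finite, and being generated by its finite members. These problems remain undecidable for semilinear varieties and for complemented varieties.*

Write $\mathbf B^-$ for the $e$-free reduct of $\mathbf B$. *Relevant algebras* are the subalgebras of such reducts. They algebraize the logic $\mathbf R$.

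**Theorem D.**

1. *Among varieties of relevant algebras, $\mathbb V(\mathbf C_4^-)$ has $2^{\aleph_0}$ semilinear pretabular covers, and $\mathbb V(\mathbf D_4^-)$ has $2^{\aleph_0}$ complemented pretabular covers. The axiomatization problems for $\mathbb V(\mathbf C_4^-)$ and $\mathbb V(\mathbf D_4^-)$, relative to relevant algebras, are undecidable.*
2. *Among varieties of relation algebras, $\mathbb V(\mathbf A_3)$ has exactly $2^{\aleph_0}$ covers. Continuum many consist of symmetric algebras satisfying $x\le x;x$, and continuum many consist of symmetric representable algebras.*

Thus semilinear $\mathbf R$ and $\mathbf{KR}$ each have $2^{\aleph_0}$ pretabular extensions, improving [4, 5, 6]. For $\mathbf R$ itself, uncountably many were already known from [3]. Part 2 solves [8, Problem 4].

Two general strategies below are familiar. One is to obtain covers from algebras generated uniformly by each nonconstant element (compare [8]). The other is to prove undecidability with varieties that may collapse onto a fixed tabular one, as in modal logic [11, Ch. 17]. The main work lies in the constructions of Sections 3 and 4.

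## 2. Preliminaries

We use these facts from [1].

* **(F1)** We have $x\le y\iff e\le x\to y$, and $e\le x\iff x\to x\le x$. In a subdirectly irreducible (SI) De Morgan monoid, $e$ is join-prime. A De Morgan monoid is simple iff $e$ has exactly one strict lower bound. If $e$ is the greatest element, the algebra is a Boolean algebra. (Section 2; Lemmas 3.7, 4.2.)
* **(F2)** The simple $0$-generated De Morgan monoids are $\mathbf 2,\mathbf C_4,\mathbf D_4$. A variety consists of Sugihara monoids iff it omits $\mathbf C_4$ and $\mathbf D_4$. (Theorems 5.20, 5.21.)
* **(F3)** The finitely generated SI Sugihara monoids are the $n$-element chains $\mathbf S_n$, $n\ge2$. By their definition, $\mathbf S_n$ embeds in $\mathbf S_{n+2}$, and $n\le 2k+2$ if $\mathbf S_n$ is $k$-generated. (Theorem 5.9 and the preceding text.)
* **(F4)** Every finitely generated relevant algebra is $\mathbf B^-$ for some De Morgan monoid $\mathbf B$. The algebras $\mathbf B$ and $\mathbf B^-$ have the same congruences. (Section 7.)

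All our varieties are congruence distributive. Their subvariety lattices are therefore distributive, and by Jónsson's Theorem [10] every SI member of $\mathbb V(\mathbf A)$ is a homomorphic image of a subalgebra of an ultrapower of $\mathbf A$.

When multiplication is commutative and associative and $\neg\neg x=x$, the last axiom of De Morgan monoids follows from
$$xy\le f\iff x\le\neg y. \tag{1}$$
Indeed, (1) makes both $xy\le z$ and $\neg z\cdot y\le\neg x$ equivalent to $xy\cdot\neg z\le f$.

Put $\top=f^2$ and $\bot=\neg\top$. Let $\mathcal S$ be the class of De Morgan monoids in which $\top$ is greatest and $\bot$ is the unique element strictly below $e$. Its members are simple, and it is closed under subalgebras and ultraproducts. By (F2), the least subalgebra of a member of $\mathcal S$ is $\mathbf C_4$ or $\mathbf D_4$. Elements outside $\{\bot,e,f,\top\}$ are called *nonconstant*.

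**Lemma 1.** *On $\mathcal S$, a function defined from terms by finitely many quantifier-free cases is a term function. From a universal sentence $\Phi$ one can compute a finite basis for a variety whose SI members are exactly the members of $\mathcal S$ satisfying $\Phi$.*

*Proof.* Put $\Box x=\top\cdot(x\wedge e)$. On $\mathcal S$ this is $\top$ if $e\le x$, and $\bot$ otherwise. Start from $[s=t]:=\Box(s\leftrightarrow t)$ and use $\wedge,\vee,\neg$. For each quantifier-free $\varphi$ this gives a term $[\varphi]$ with value $\top$ when $\varphi$ holds and $\bot$ otherwise. The term $([\varphi]\wedge s)\vee(\neg[\varphi]\wedge t)$ then performs definition by cases.

Members of $\mathcal S$ satisfy $x\le\top$ and $e\le x\vee\neg\Box x$. Conversely, let an SI algebra satisfy these laws, and let $x<e$. Join-primeness gives $e\le\neg(\top x)$. Thus $\top x\le f$, and so $x\le\bot$. Hence the algebra lies in $\mathcal S$. For $\Phi=\forall\bar x\,\varphi$, add the equation $[\varphi]=\top$ to these two laws. ∎

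**Lemma 2.** *Let $\mathbf A$ be an infinite algebra in a congruence distributive variety, whose constants generate a finite subalgebra $\mathbf X$. Suppose that all subalgebras of ultrapowers of $\mathbf A$ are simple. Suppose also that $q$ generates $\mathbf A$, and that there are unary terms $t_1,\dots,t_s$ with $q\in\{t_1(x),\dots,t_s(x)\}$ for every $x\in A\setminus X$.*

*Then each SI member of $\mathbb V(\mathbf A)$ is isomorphic to $\mathbf X$ or contains a copy of $\mathbf A$. Consequently $\mathbb V(\mathbf X)$ is the unique nontrivial proper subvariety of $\mathbb V(\mathbf A)$.*

*Proof.* By Jónsson's Theorem and simplicity, an SI member $\mathbf B$ is, up to isomorphism, a subalgebra of an ultrapower of $\mathbf A$. Identify $\mathbf A$ with its diagonal copy. If $B\ne X$, take $x\in B\setminus X$. By Łoś's Theorem some $t_i(x)$ equals $q$, so $A\subseteq B$. Finally, $\mathbf A\notin\mathbb V(\mathbf X)$, because $\mathbb V(\mathbf X)$ is locally finite. ∎

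The next two sections prove the following proposition.

**Proposition 3.** *Fix $\mathbf X\in\{\mathbf C_4,\mathbf D_4\}$. There are unary terms $\gamma,\sigma$ and quantifier-free formulas $\mathrm{Less}(x,y)$, $\mathrm{Edge}(x,y)$ with the following property.*

*For each $E\subseteq\Delta$ there is $\mathbf A(E)\in\mathcal S$ with least subalgebra $\mathbf X$, totally ordered if $\mathbf X=\mathbf C_4$ and complemented if $\mathbf X=\mathbf D_4$. It has a generator $q$ and a function $\operatorname{rk}:A(E)\setminus X\to\{1,2,\dots\}$ such that, for all nonconstant $x,y$:*

* **(P1)** *$\gamma(x)=q$, and $\operatorname{rk}q=1$;*
* **(P2)** *$\sigma(x)$ is nonconstant, and $\operatorname{rk}\sigma(x)=\operatorname{rk}x+1$;*
* **(P3)** *$\mathrm{Less}(x,y)$ holds iff $\operatorname{rk}x<\operatorname{rk}y$;*
* **(P4)** *if $\operatorname{rk}x<\operatorname{rk}y$, then $\mathrm{Edge}(x,y)$ holds iff $(\operatorname{rk}x,\operatorname{rk}y)\in E$.*

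*Moreover,*

* **(P5)** *$z\to z=e$ for every $z\notin\{\bot,\top\}$.*

## 3. The totally ordered construction

Fix $E\subseteq\Delta$. List the pairs $(i,j)$ with $1\le i\le j$ as
$$(1,1),\ (1,2),(2,2),\ (1,3),(2,3),(3,3),\ \dots$$
Set $p(1,1)=1$. Let $p$ increase by one at each step along the list, except that $p(i+1,j)=p(i,j)$ when $(i,j)\in E$. Extend $p$ symmetrically. Then $p$ is nondecreasing in each argument and maps onto the positive integers. For $i<j$,
$$p(i,j)=p(i+1,j)\iff(i,j)\in E. \tag{2}$$
The rules $\ell(0)=0$ and $\ell(p(i,j))=\max(i,j)$ define a nondecreasing unbounded function $\ell$ on $\omega$.

Let $L$ be the following chain, of order type $\mathbb Z$:
$$\cdots<b_2<b_1<b_0<a_1<a_2<\cdots .$$
Define a ternary relation $T$ on $L$, invariant under permutations of its arguments, by these rules:

* $T(b_k,b_l,b_m)$ always holds;
* $T(a_i,b_k,b_l)$ holds iff $i\le\max(\ell(k),\ell(l))+1$;
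* $T(a_i,a_j,b_k)$ holds iff $p(i,j)\le k$;
* $T(a_i,a_j,a_k)$ never holds.

The relation $T$ is preserved when an argument is lowered. This is clear when the argument keeps its letter. When an $a$ is replaced by a $b$, use the fact that $p(i,j)\le k$ implies $i,j\le\ell(k)$.

For fixed $x,y$, the relation $T(x,y,b_k)$ holds for all large $k$, and $T(x,y,a_i)$ fails for all large $i$. So there is a commutative operation $g$ on $L$, antitone in each argument, with
$$T(x,y,z)\iff z\le g(x,y).$$
Put $h(x)=g(x,x)$. The rules give
$$g(a_i,a_j)=b_{p(i,j)},\qquad h(b_k)=a_{\ell(k)+1},\qquad h(h(a_i))=a_{i+1}. \tag{3}$$
They also give
$$g(a_{i+1},h(a_i))=b_0. \tag{4}$$
Indeed, $T(a_{i+1},b_{p(i,i)},b_0)$ holds, whereas $T(a_{i+1},b_{p(i,i)},a_1)$ fails because $p(1,i+1)>p(i,i)$.

Let $L'=\{x':x\in L\}$ be a disjoint copy of $L$ with the reverse order. The universe of $\mathbf A(E)$ is the chain
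$$\bot<e<L<L'<f<\top .$$
Let $\neg$ interchange $\bot$ with $\top$, $e$ with $f$, and $x$ with $x'$. Multiplication is commutative, with $e$ neutral and $\bot$ absorbing. For $x,y\in L$ put
$$x\cdot y=g(x,y)',\qquad x\cdot y'=f\ \text{ if }x\le y.$$
All other products of two elements strictly above $e$ equal $\top$.

**The axioms.** Associativity is immediate if a factor is $\bot$ or $e$. If $u,v,w>e$, then $uv\in L'\cup\{f,\top\}$. Hence $(uv)w=f$ when $u,v,w\in L$ and $T(u,v,w)$ holds, and $(uv)w=\top$ otherwise. This description is symmetric in $u,v,w$, which proves associativity.

Condition (1) is immediate if a factor is $\bot$ or $e$. For $u,v>e$, both $uv\le f$ and $u\le\neg v$ say that either $u,v\in L$, or $\{u,v\}=\{x,y'\}$ for some $x\le y$ in $L$.

Squares of elements of $L$ lie in $L'$, and squares of larger elements equal $\top$. So $u\le u^2$ throughout, and $\mathbf A(E)\in\mathcal S$, with least subalgebra $\mathbf C_4$. We have $z\cdot\neg z=f$ for $z\ne\bot,\top$, which is (P5).

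**The coding.** On $L$, the operations $g$ and $h$ are given by the terms $\neg(xy)$ and $\neg(x^2)$. By (3), $q=b_0$ generates every $a_i$, then every $b_k$, and hence the whole algebra.

If $x$ is nonconstant, then $x\wedge\neg x\in L$. Thus
$$\pi(x):=(x\wedge\neg x)\vee h(x\wedge\neg x)$$
equals $a_i$ for some $i$. Define $\operatorname{rk}x=i$, so that $\operatorname{rk}b_0=1$. Put
$$\sigma(x)=h(h(\pi(x))),\qquad \gamma(x)=g(\sigma(x),h(\pi(x))).$$
Let $\mathrm{Less}(x,y)$ be $\pi(x)<\pi(y)$, and let $\mathrm{Edge}(x,y)$ be $\pi(x)\pi(y)=\sigma(x)\pi(y)$. Properties (P1)–(P4) follow from (2)–(4). This proves Proposition 3 for $\mathbf C_4$.

## 4. The complemented construction

We start from the familiar relation algebra of integer distances, in which a triple is allowed when it satisfies the triangle inequalities. We then forbid some further triples. Those of the first type occur at every scale and let any nonconstant element recover the unit distance. Those of the second type encode $E$.

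All intervals in this section consist of integers. Write $I(a,b)=[\,|a-b|,\ a+b\,]$. A triple from $\omega=\{0,1,\dots\}$ is *forbidden* if it has one of these types.

* **Type I.** For some $r\in\{1,2,4,8,\dots\}$, some ordering $(u,v,w)$ of the triple satisfies
$$|u-20r|+|v-20r|+|w-30r|\le r.$$
* **Type II.** It is a permutation of $(3i,3j,3j)$ with $(i,j)\in E$.

Call $(a,b,c)$ *allowed* if $c\in I(a,b)$ and the triple is not forbidden. This notion is invariant under permutations.

Let $B(a,b)$ and $P(a,b)$ be the sets of $c$ for which $(a,b,c)$ has type I and type II respectively. Put
$$H(a,b)=B(a,b)\cup P(a,b),\qquad a\circ b=I(a,b)\setminus H(a,b).$$

### 4.1 Associativity

**Lemma 4.** *For all $a,b\in\omega$:*

1. *$H(a,b)\subseteq I(a,b)$, and each point of $H(a,b)$ is at distance at least $3$ from both ends of $I(a,b)$.*
2. *$B(a,b)$ is empty or an interval. Each of its points is at distance at least $3|B(a,b)|$ from both ends of $I(a,b)$.*
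3. *Each point of $P(a,b)$ is at distance at least $3$ from every other point of $H(a,b)$. In particular, two consecutive integers in $H(a,b)$ both lie in $B(a,b)$.*

*Proof.* Define the *slack* of a triple as the sum of its two smaller entries minus its largest. Both $a+b-c$ and $c-|a-b|$ are at least the slack of $(a,b,c)$. Type I triples have slack at least $9r$, and type II triples have slack $3i$. This proves 1.

Assume $a\le b$. If $B(a,b)\neq\emptyset$, then $a\in[19r,21r]$, and this determines $r$. Exactly one of the following then holds:
$$
\begin{aligned}
&b\in[19r,21r], && B(a,b)=\{c:|c-30r|\le r-|a-20r|-|b-20r|\};\\
&b\in[29r,31r], && B(a,b)=\{c:|c-20r|\le r-|a-20r|-|b-30r|\}.
\end{aligned}\tag{5}
$$
So $B(a,b)$ is an interval with at most $2r+1\le3r$ points. Together with the slack bound, this proves 2.

The set $P(a,b)$ consists of multiples of $3$. It is contained in $[0,b]$, and in $\{b\}$ if $a<b$. In either case of (5), its points are therefore at distance at least $8r$ from $B(a,b)$. This proves 3. ∎

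**Lemma 5.** *For positive $a,b,c,d$, the sets $a\circ b$ and $c\circ d$ are disjoint iff one of the following holds.*

* **(Q1)** *One of the four numbers exceeds the sum of the other three.*
* **(Q2)** *For some power $r$ of two, some ordering $(u,v,w,z)$ of the four numbers satisfies*
$$|u-20r|+|v-20r|+|w-30r|+z\le r.$$

*Proof.* Put $I=I(a,b)$ and $J=I(c,d)$. Condition (Q1) says exactly that $I\cap J=\emptyset$. We claim that (Q2) is equivalent to
$$J\subseteq B(a,b)\quad\text{or}\quad I\subseteq B(c,d). \tag{6}$$
If (Q2) holds, we may assume by symmetry that $z=d$. Then $J=[c-d,c+d]$, and $(a,b,t)$ has type I for every $t\in J$.

Conversely, suppose $J\subseteq B(a,b)$, with $c\ge d$. Write $B(a,b)=\{t:|t-m|\le\rho\}$ as in (5). Then $|c-m|+d\le\rho$, which gives (Q2). The other inclusion is symmetric, so the claim holds.

Thus each of (Q1) and (Q2) implies disjointness. It remains to prove (6) when $I\cap J=[l,u]$ is nonempty and contained in $H(a,b)\cup H(c,d)$.

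*Case 1: one interval contains the other,* say $J\subseteq I$. Then $J=[l,u]$ and $u-l=2\min(c,d)\ge2$. By Lemma 4(1), none of $l,l+1,u-1,u$ lies in $H(c,d)$, so all lie in $H(a,b)$. By Lemma 4(3), $l,u\in B(a,b)$. Since $B(a,b)$ is an interval, $J\subseteq B(a,b)$.

*Case 2: neither interval contains the other.* We may assume $l=\min J$ and $u=\max I$. Then $l\notin H(c,d)$, so $l\in H(a,b)$ and $u-l\ge3$. Also $l+1\notin H(c,d)$, so $l+1\in H(a,b)$ and hence $l\in B(a,b)$. Symmetrically, $u\in B(c,d)$. Lemma 4(2) gives
$$|B(a,b)|\le (u-l)/3,\qquad |B(c,d)|\le(u-l)/3. \tag{7}$$

Let $t=\max B(a,b)$, so $l\le t\le u-3$. By Lemma 4(3), neither $t+1$ nor $t+2$ lies in $H(a,b)$. Both therefore lie in $H(c,d)$, and hence in $B(c,d)$. Now $[l,t]\subseteq B(a,b)$ and $[t+1,u]\subseteq B(c,d)$, contradicting (7). So Case 2 cannot occur. ∎

Let $A(E)$ be the Boolean algebra of finite and cofinite subsets of $\omega$. Define
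$$\neg U=\omega\setminus U,\qquad e=\{0\},\qquad U\cdot V=\bigcup_{a\in U,\ b\in V}a\circ b .$$

By Lemma 4(1), both ends of $I(a,b)$ lie in $a\circ b$. In particular, $a\circ0=\{a\}$. A product of finite sets is finite. The product of a cofinite set and a nonempty set contains a translate of the former, so it is cofinite. Thus $A(E)$ is closed under multiplication, which is commutative with identity $e$.

The condition $(a\circ b)\cap(c\circ d)\neq\emptyset$ is invariant under all permutations of $a,b,c,d$. For positive entries this follows from Lemma 5. If an entry is $0$, the condition says that the other three form an allowed triple. Also,
$$d\in(\{a\}\{b\})\{c\}\iff(a\circ b)\cap(c\circ d)\ne\emptyset. \tag{8}$$
Hence multiplication is associative.

Condition (1) holds because $0\in a\circ b$ iff $a=b$. Every triple $(a,a,a)$ is allowed, so $U\subseteq U^2$. If $U$ is cofinite, then $U^2=\omega$, since $c\in a\circ(a+c)$ for all $a$. In particular, $f^2=\omega$.

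Therefore $\mathbf A(E)$ is a complemented member of $\mathcal S$, with least subalgebra $\mathbf D_4$. For finite nonempty $U$ we have $\max(U\cdot\{c\})=\max U+c$, so $U\to U=e$. Since $U\to U=\neg U\to\neg U$, property (P5) follows.

### 4.2 Uniform generation

Since $a+b\in a\circ b\subseteq[0,a+b]$, we have
$$[0,m]\cdot[0,n]=[0,m+n],\qquad [0,m]\to[0,m+n]=[0,n]. \tag{9}$$
Moreover,
$$U^3=[0,3n]\quad\text{if $U$ is finite and }\max U=n\ge1. \tag{10}$$
The inclusion $\subseteq$ is clear. For $1\le d\le3n$, the quadruple $(n,n,n,d)$ fails (Q1). It also fails (Q2), which requires at least three distinct entries. So $d\in U^3$ by (8). Finally, $0\in U^3$ because $(n,n,n)$ is allowed.

Let $x^\circ$ be $x$ if $x^2\ne\top$, and $\neg x$ otherwise. By Lemma 1 this is a term function. For nonconstant $x$, the set $x^\circ$ is finite with positive maximum. Define
$$\operatorname{rk}x=\max x^\circ,\qquad \kappa(x)=(x^\circ)^3=[0,3\operatorname{rk}x].$$

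**Lemma 6.** *There is a finite list of unary terms, independent of $E$, such that at each nonconstant $x$ one of them takes the value $[0,1]$.*

*Proof.* Put $M=3\operatorname{rk}x$. By (9), $\kappa(x)^k=[0,kM]$ for all $k$. Let $r$ be any power of two with $3M\le r<12M$. We first obtain $[0,60r-1]$.

Choose $k<240$ so that $20r$ belongs to
$$Y=[kM+1,(k+1)M]=\kappa(x)^{k+1}\wedge\neg(\kappa(x)^k).$$
Put
$$m=(k+1)M,\qquad \delta=\max_{a\in Y}|a-20r|,\qquad \rho=r-2\delta.$$
Since $\delta<M\le r/3$, we have $Y\subseteq[19r,21r]$ and $M<\rho\le r$. Let $Z=[30r-\rho,30r+\rho]$. We claim that
$$[m+1,2m]\setminus Y^2=Z. \tag{11}$$

As $20r\le m\le21r$, we have $Z\subseteq[m+1,2m]$. If $c\in Z$ and $a,b\in Y$, then $(a,b,c)$ has type I. Hence $Z$ is disjoint from $Y^2$.

Now let $c\in[m+1,2m]\setminus Z$. If $|c-30r|>r$, take $a=m$. Otherwise take $a\in Y$ with $|a-20r|=\delta$. In either case $a<c\le2a$, so $c\in I(a,a)\setminus P(a,a)$. By (5), also $c\notin B(a,a)$. Thus $c\in Y^2$, proving (11).

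Note that $[m+1,2m]=\kappa(x)^{2k+2}\wedge\neg(\kappa(x)^{k+1})$. So (11) expresses $Z$ by a term in $x$ that depends only on $k$.

Since $Z$ has more than $M$ points, it contains a multiple $k'M$, with $k'<372$. Then
$$\kappa(x)^{k'}\vee Z=[0,30r+\rho],\qquad \kappa(x)^{k'}\wedge\neg Z=[0,30r-\rho-1].$$
By (9), their product is $[0,60r-1]$. The term producing this set depends only on $k<240$ and $k'<372$.

Finally, choose a power of two $r$ with $3M\le r<6M$, and apply the above to both $r$ and $2r$. By (9),
$$[0,60r-1]^2\to[0,120r-1]=[0,1].$$
The resulting term depends only on four bounded integers. ∎

By (9), $q=[0,1]$ generates all initial intervals, hence all singletons, and hence $\mathbf A(E)$. Its rank is $1$.

Among the values $y$ of the terms in Lemma 6, consider those with $e<y$ and $y^2\ne\top$. These are finite sets properly containing $\{0\}$. Select the first one whose cube is least. By (10), it is $[0,1]$. Lemma 1 turns this selection into a single term $\gamma$, giving (P1).

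Put
$$\sigma(x)=x^\circ\cdot\gamma(x),\qquad \nu(x)=\kappa(x)\wedge\neg(\gamma(x)\to\kappa(x)).$$
Then (P2) holds, and $\nu(x)=\{3\operatorname{rk}x\}$ by (9). Let $\mathrm{Less}(x,y)$ be $\kappa(x)<\kappa(y)$, which gives (P3).

Let $\mathrm{Edge}(x,y)$ be $\nu(x)\not\le\nu(y)^2$. For $i<j$, the triple $(3i,3j,3j)$ satisfies the triangle inequalities. It does not have type I, because its largest entry is repeated. So it fails to be allowed exactly when $(i,j)\in E$. This gives (P4) and completes the proof of Proposition 3.

## 5. Proofs of Theorems A, B and C

### Proof of Theorem A

By (P2), $\mathbf A(E)$ is infinite. Part 1 is contained in Proposition 3, and part 2 follows from (P1) and Lemma 2.

For $(i,j)\in\Delta$, consider the sentence
$$\text{for all nonconstant }x,\quad \mathrm{Edge}\bigl(\sigma^{i-1}(\gamma(x)),\ \sigma^{j-1}(\gamma(x))\bigr),$$
where the exponents denote iteration. It holds in $\mathbf A(E)$ iff $(i,j)\in E$. By Lemma 1, it is equivalent on $\mathcal S$ to a finite set of equations. This proves part 3. There are at most $2^{\aleph_0}$ varieties in a finite signature, so the count is exact. ∎

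### Proof of Theorem C

Let $F$ be a set of $n\times n$ matrices over $\{0,1\}$. Call $F$ *solvable* if some array $\mathbb Z^2\to\{0,1\}$ has all its contiguous $n\times n$ blocks in $F$. By compactness, it suffices that arbitrarily large finite square arrays have this property.

Solvability is undecidable. This is a standard form of Berger's theorem [9] that it is undecidable whether a finite set of Wang tiles can tile the plane. For completeness, encode tile $t\in\{1,\dots,k\}$ by the horizontal word $110u_t0$ of length $m=k+4$, where $u_t$ is the $t$-th unit vector of length $k$. Impose two local rules:

* among any $m$ horizontally consecutive cells, one begins an occurrence of $11$;
* each occurrence of $11$ begins a code word, and code words of matching tiles begin $m$ cells to its right and one cell above it.

These rules can be expressed by a list of permitted $2m\times2m$ blocks. A tiling gives a solution, since $11$ occurs in a concatenation of code words only at their beginnings. A solution gives a tiling of a quadrant, and hence of the plane.

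Fix $\mathbf X$. Let $\Phi_F$ be the universal sentence asserting the following.

1. The algebra is totally ordered (if $\mathbf X=\mathbf C_4$) or complemented (if $\mathbf X=\mathbf D_4$).
2. $\mathrm{Less}$ is irreflexive and transitive on nonconstant elements. For nonconstant $x$, the element $\sigma(x)$ is nonconstant and $\mathrm{Less}(x,\sigma(x))$ holds.
3. If $x,y$ are nonconstant and $\mathrm{Less}(\sigma^{n-1}(x),y)$ holds, then the matrix of truth values
$$\bigl(\mathrm{Edge}(\sigma^s(x),\sigma^t(y))\bigr)_{0\le s,t<n}$$
belongs to $F$.

Let $\mathsf K_F$ be the finitely based variety computed from $\Phi_F$ by Lemma 1. It contains $\mathbf X$. By condition 1, each of its SI members has least subalgebra $\mathbf X$.

Suppose that an SI member has a nonconstant element $x$, and put $x_i=\sigma^i(x)$. By condition 2, $\mathrm{Less}(x_i,x_j)$ holds whenever $i<j$, and the algebra is infinite. By condition 3, for every $N$ the array of truth values of $\mathrm{Edge}(x_i,x_j)$, with $0\le i<N\le j<2N$, has all its $n\times n$ blocks in $F$. So $F$ is solvable.

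Conversely, let $c$ solve $F$, and put $E=\{(i,j)\in\Delta:c(i,j)=1\}$. By (P2)–(P4), $\mathbf A(E)$ satisfies $\Phi_F$. We have proved:

> **(∗)** If $F$ is unsolvable, then $\mathsf K_F=\mathbb V(\mathbf X)$. If $F$ is solvable, then $\mathsf K_F$ contains some $\mathbf A(E)$. In both cases, $\mathbf X$ is the only finite SI member of $\mathsf K_F$, up to isomorphism.

In the first case $\mathsf K_F$ has all four properties listed in Theorem C. In the second it has none. Moreover, $\mathsf K_F$ is semilinear or complemented according to the choice of $\mathbf X$. ∎

### Proof of Theorem B

**Part 1.** Let $\mathcal M$ consist of $\mathbf C_4$, $\mathbf D_4$ and, for each parity, the smallest $\mathbf S_n\notin\mathsf K$ with $n\ge2$ of that parity, if one exists. By (F2) and (F3), a variety is contained in $\mathsf K$ iff it omits every member of $\mathcal M$. Every cover of $\mathsf K$ is therefore $\mathsf K\vee\mathbb V(\mathbf B)$ for some $\mathbf B\in\mathcal M$. Thus there are at most four covers.

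A finite set $\Sigma$ of equations in $k$ variables defines $\mathsf K$ iff it fails in each member of $\mathcal M$ and holds in $\mathsf K$. By (F3), the latter condition needs checking only in the $\mathbf S_n\in\mathsf K$ with $n\le2k+2$. These are determined by $\mathcal M$, so the whole test is finite.

**Part 2.** By (F2), $\mathsf K$ contains some $\mathbf X\in\{\mathbf C_4,\mathbf D_4\}$. It contains no $\mathbf A(E)$, since these algebras are infinite and one-generated. Thus
$$\mathsf K\cap\mathbb V(\mathbf A(E))=\mathbb V(\mathbf X).$$
By modularity, $\mathsf K\vee\mathbb V(\mathbf A(E))$ covers $\mathsf K$. In a distributive lattice, an element is determined by its meet and join with a fixed element. So Theorem A shows that these covers are pairwise distinct.

Suppose $\mathsf K$ is finitely based. Using $\leftrightarrow$ and $\wedge$, write bases of $\mathsf K$ and $\mathsf K_F$ as $e\le s(\bar x)$ and $e\le t(\bar y)$, with disjoint variables. By join-primeness, an SI algebra satisfies $e\le s(\bar x)\vee t(\bar y)$ iff it lies in $\mathsf K$ or in $\mathsf K_F$. This equation therefore defines $\mathsf K\vee\mathsf K_F$. By (∗), it defines $\mathsf K$ iff $F$ is unsolvable. ∎

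## 6. Proof of Theorem D

### Relevant algebras

Property (P5) persists in every ultrapower $\mathbf A^*$ of $\mathbf A(E)$. Hence a subalgebra of $(\mathbf A^*)^-$ either is $\{\bot,\top\}\cong\mathbf 2^-$ or contains $e$. In the second case it is the reduct of a subalgebra of $\mathbf A^*$. In both cases it is simple.

By Jónsson's Theorem and Lemma 2, every SI member of $\mathbb V(\mathbf A(E)^-)$ is isomorphic to $\mathbf 2^-$ or $\mathbf X^-$, or contains a copy of $\mathbf A(E)^-$. The nontrivial subvarieties therefore form the chain
$$\mathbb V(\mathbf 2^-)\subsetneq\mathbb V(\mathbf X^-)\subsetneq\mathbb V(\mathbf A(E)^-).$$
The last variety is not locally finite, so it is a pretabular cover of $\mathbb V(\mathbf X^-)$.

If $E$ and $E'$ give the same variety, then $\mathbf A(E)^-$ embeds in $\mathbf A(E')^-$. Choose $z$ such that neither $z$ nor its image is $\bot$ or $\top$. Applying (P5) to both shows that the embedding preserves $e$. Theorem A now gives $E=E'$.

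For undecidability, write a basis of $\mathsf K_F$ as $e\le t(\bar x,e)$, where $t(\bar x,y)$ is $e$-free. Put $|w|=w\to w$ and
$$u=(z\to|w|)\vee\bigl(|w|\to t(\bar x,|w|)\bigr),$$
with $z,w$ new variables. Let $\mathsf L_F$ be the variety of relevant algebras defined by $u\to u\le u$. By (F1), for an SI De Morgan monoid $\mathbf B$, we have $\mathbf B^-\in\mathsf L_F$ iff
$$\text{for all }z,w,\bar x:\qquad z\le|w|\quad\text{or}\quad|w|\le t(\bar x,|w|).$$

Taking $w=e$ shows that this forces $\mathbf B\cong\mathbf 2$ or $\mathbf B\in\mathsf K_F$. Conversely, $|w|\in\{e,\top\}$ throughout $\mathbf X$ and $\mathbf A(E)$. So $\mathbf X^-\in\mathsf L_F$, and $\mathbf A(E)^-\in\mathsf L_F$ whenever $\mathbf A(E)\in\mathsf K_F$.

A variety is generated by its finitely generated SI members. Thus (F4) and (∗) show that $\mathsf L_F=\mathbb V(\mathbf X^-)$ iff $F$ is unsolvable. This proves part 1.

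### Relation algebras

A complemented De Morgan monoid becomes a symmetric relation algebra when multiplication is read as composition and converse as the identity map. Indeed, Tarski's axiom $x;\neg(x;y)\le\neg y$ follows directly from the involution law. This translation does not change the term operations, and it turns $\mathbf D_4$ into $\mathbf A_3$. Theorem A therefore gives $2^{\aleph_0}$ covers of $\mathbb V(\mathbf A_3)$ satisfying $x\le x;x$.

For representable covers, use $L,T,g,h$ from Section 3. There is a countable complete graph with edges coloured by $L$ such that:

* no triangle has colours satisfying $T$;
* whenever $uv$ has colour $z$ and $T(x,y,z)$ fails, there is a vertex $w$ with $uw$ coloured $x$ and $wv$ coloured $y$.

To construct it, start from one edge and meet the countably many demands one at a time. Each time, add a vertex $w$ with the two prescribed edges, and colour all its other edges $a_N$. Choose $a_N>g(s,t)$ for all $s,t$ among $a_1,x,y$ and the finitely many colours already used. Since $T$ is downward closed, no new triangle satisfies $T$.

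Identify each colour with its symmetric edge relation, and write $1'$ for the identity relation. The second property implies that every vertex meets every colour. For $x,y\in L$, the composite $x;y$ consists of all colours strictly above $g(x,y)$, together with $1'$ if $x=y$.

Let $\mathbf Q(E)$ consist of the subsets of $L\cup\{1'\}$ whose characteristic functions are eventually constant at each end of $L$. The composite of two subsets of $L$ is an up-set of $L$, possibly with $1'$ added. Hence $\mathbf Q(E)$ is a simple, symmetric, representable relation algebra, with least subalgebra $\mathbf A_3$. Simplicity of relation algebras is a universal property, so it passes to subalgebras of ultrapowers.

Write ${\downarrow}x=\{z\in L:z\le x\}$. Since $g$ is antitone,
$$\neg({\downarrow}x\,;{\downarrow}y)={\downarrow}g(x,y),\qquad \neg(W;W)={\downarrow}h(\max W) \tag{12}$$
for every nonempty $W\subseteq L$ that is bounded above. If $W\subseteq L$ is unbounded above, then $\neg(W;W)=\emptyset$.

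For any $U$ outside the least subalgebra, one of $U\cap L$ and $L\setminus U$ is nonempty and bounded above. By (12), (3) and (4), one of finitely many fixed terms takes $U$ to ${\downarrow}b_0$. That element generates all principal down-sets, and hence all of $\mathbf Q(E)$. By Lemma 2, $\mathbb V(\mathbf Q(E))$ covers $\mathbb V(\mathbf A_3)$.

Suppose $E$ and $E'$ give the same variety. By Lemma 2, $\mathbf Q(E)$ embeds in $\mathbf Q(E')$. The embedding is onto, because each element outside the least subalgebra generates $\mathbf Q(E')$.

The principal down-sets are exactly the nonempty sets $\neg(W;W)$ with $\emptyset\ne W\le\neg1'$. So the isomorphism induces an order automorphism of $L$ carrying the operation $g$ for $E$ to the operation $g$ for $E'$. It fixes $b_0$, which in both cases is the largest $x$ with $x\le h(x)$. It is therefore the identity, and (2) and (3) give $E=E'$. ∎
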